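# Fourier inversion on harmonic manifolds from the resolvent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Fourier inversion formula and the Plancherel theorem on negatively curved harmonic manifolds. The Fourier transform of $f$ is the profile at infinity of the resolvent applied to $f$. Computing the $L^2$ norm of that function in polar coordinates therefore gives the spectral measure of $f$. The proof uses no radial inversion theorem, no boundary geometry and no structure theory. It works on every noncompact simply connected harmonic manifold.

## 1. Statement and previous work

Let $X$ be a complete, simply connected, noncompact harmonic manifold of dimension $n\ge2$. Thus every $\exp_x$ is a diffeomorphism, and the volume density in polar coordinates depends only on the radius [BKP, §2]. (For sectional curvature $K\le-1$, this is the Cartan–Hadamard theorem together with the definition of harmonicity.)

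Let $A(r)$ be the area of a sphere of radius $r$, and put $p=A'/A$. With $d_x=d(x,\cdot)$ we have
$$\Delta(v\circ d_x)=(v''+pv')\circ d_x .$$
As we recall in §2, $p$ decreases to a limit $2\rho\ge0$.

Fix $o\in X$. Let $S$ be the unit sphere of $T_oX$, with its rotation-invariant probability measure $d\xi$, and let $\gamma_\xi(r)=\exp_o(r\xi)$. When $K\le-1$, the map $\xi\mapsto\gamma_\xi(\infty)$ identifies $(S,d\xi)$ with $\partial X$ and its visibility measure. For $f\in C_c^\infty(X)$ and $\lambda\in\mathbb C$ put
$$B_\xi(x)=\lim_{r\to\infty}\big(d(x,\gamma_\xi(r))-r\big),\qquad \tilde f(\lambda,\xi)=\int_X f(x)\,e^{(-i\lambda-\rho)B_\xi(x)}\,dx .$$
Finally, let $\varphi_z$ be the solution of
$$v''+pv'+(\rho^2+z)v=0 \tag{1}$$
with $\varphi_z(0)=1$ and $\varphi_z'(0)=0$.

**Theorem.** *For $\lambda>0$ and $\varphi=\varphi_{\lambda^2}$, the limit*
$$\sigma(\lambda)=\lim_{r\to\infty}\frac{2\lambda^2}{\pi A(r)\,|\varphi'(r)+(\rho+i\lambda)\varphi(r)|^2} \tag{2}$$
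*exists and is a positive continuous function of $\lambda$. The following hold for all $f,g\in C_c^\infty(X)$.*

**(a) Plancherel.**
$$\int_X f\bar g\,dx=\int_0^\infty\!\!\int_S\tilde f(\lambda,\xi)\,\overline{\tilde g(\lambda,\xi)}\,d\xi\,\sigma(\lambda)\,d\lambda .$$
*Hence $f\mapsto\tilde f$ extends to an isometry of $L^2(X)$ into $L^2((0,\infty)\times S,\ \sigma\,d\lambda\,d\xi)$.*

**(b) Inversion.** *For every $x\in X$, with absolute convergence,*
$$f(x)=\int_0^\infty\!\!\int_S\tilde f(\lambda,\xi)\,e^{(i\lambda-\rho)B_\xi(x)}\,d\xi\,\sigma(\lambda)\,d\lambda .$$

**(c) The $c$-function.** *Suppose that $K\le-1$, or that $X$ has purely exponential volume growth, meaning $A(r)\asymp e^{hr}$ on $[1,\infty)$ for some $h>0$. Then $a=\lim_{r\to\infty} A(r)e^{-2\rho r}$ exists in $(0,\infty)$, and*
$$\sigma(\lambda)=\frac1{2\pi a}\,|c(\lambda)|^{-2},$$
*where $c(\lambda)$ is determined by $e^{\rho r}\varphi(r)=c(\lambda)e^{i\lambda r}+\overline{c(\lambda)}e^{-i\lambda r}+o(1)$ as $r\to\infty$.*

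For $K\le-1$ this gives the main results of Biswas [B, Theorems 1.1 and 1.2], with the same $c$-function and the explicit constant $C_0=1/(2\pi a)$.

### Previous proofs

The theorem is due to Helgason [H] for symmetric spaces and to Astengo, Camporesi and Di Blasio [ACD] for Damek–Ricci spaces. Biswas's proof for $K\le-1$ has four ingredients.

1. The radial inversion theorem for Chébli–Trimèche hypergroups, quoted from Bloom and Xu.
2. A verification of its hypotheses. This quotes Nikolayevsky's theorem that $A$ is an exponential polynomial, Knieper's theorem on volume growth, and the classification in low dimensions.
3. A formula for the radial eigenfunctions as integrals over $\partial X$.
4. The Radon–Nikodym derivatives of the visibility measures, quoted from Knieper and Peyerimhoff.

Biswas, Knieper and Peyerimhoff [BKP] extended the theorem to purely exponential volume growth. They follow the same plan, with a shorter proof of ingredient 3. Rouvière [R] gave a concise proof of their inversion theorem in a paper that builds on their analysis. I did not have the text of [R] at hand, so my itemised comparison is with [B] and [BKP]. Itoh and Satoh [IS] prove the radial inversion formula without hypergroups when the spherical functions are hypergeometric.

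### What is new

The proof below bypasses all four ingredients. It never reduces to radial $f$ and never changes the base point of the transform. Parts (a) and (b) need no assumption on curvature or volume growth, a generality I have not found in the literature. The only known examples this adds are the Euclidean spaces, but it shows that the theorem is independent of the structure theory.

The tools are classical. Reading a Fourier transform off the resolvent at infinity is the standard viewpoint of stationary scattering theory; see [IK, IL] for manifolds with model ends. Lemma 1 uses Levinson's method [L], identity (6) comes from Weyl–Titchmarsh theory, and (9) is a form of McKean's inequality [M].

Besides Green's formula and interior elliptic regularity, parts (a) and (b) use two general facts, valid on any complete manifold.

* The operator $H=-\Delta-\rho^2$ is essentially self-adjoint on $C_c^\infty(X)$. Its closure has domain $\{u\in L^2:\Delta u\in L^2\}$, where $\Delta u$ is taken as a distribution [S].
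* By the spectral theorem, each $f\in L^2$ has a spectral measure $\nu_f$ on $\mathbb R$, of mass $\|f\|^2$, and for $\varepsilon>0$
$$\frac\varepsilon\pi\,\|(H-t+i\varepsilon)^{-1}f\|^2=\frac1\pi\int\frac{\varepsilon\,d\nu_f(s)}{(s-t)^2+\varepsilon^2}. \tag{3}$$
The right side is the Poisson integral of $\nu_f$. As a density in $t$, it converges weakly to $\nu_f$ when $\varepsilon\downarrow0$.

## 2. Three elementary facts

These facts are known (see [RS, PS]). We include their proofs.

**Monotonicity of $p$.** Let $\gamma=\gamma_\xi$ and $0<r<s$. By the triangle inequality, both $d_{\gamma(r)}-d_{\gamma(s)}$ and $d_{\gamma(r)}+d_{\gamma(-r)}$ attain their minimum at $o$. Taking Laplacians at $o$ gives $p(r)\ge p(s)$ and $p(r)\ge0$. So $A$ is nondecreasing and $p\downarrow2\rho\ge0$. In particular $p'$ is integrable at infinity.

**Busemann functions.** The 1-Lipschitz functions $d_{\gamma(r)}-r$ decrease with $r$ and are bounded in modulus by $d_o$. Hence they converge locally uniformly to $B_\xi$, which is jointly measurable in $(\xi,x)$ and satisfies $|B_\xi|\le d_o$. Their Laplacians $p\circ d_{\gamma(r)}$ tend to $2\rho$ locally uniformly. By elliptic regularity, $B_\xi$ is smooth and the convergence is locally $C^1$. Thus $\Delta B_\xi=2\rho$ and $|\nabla B_\xi|=1$, which gives
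$$He^{(\pm i\lambda-\rho)B_\xi}=\lambda^2e^{(\pm i\lambda-\rho)B_\xi}. \tag{4}$$

**The regular solution.** The function $\varphi_z$ is obtained by iterating
$$\varphi_z(r)=1-(\rho^2+z)\int_0^r\!\!\int_0^s\frac{A(\tau)}{A(s)}\,\varphi_z(\tau)\,d\tau\,ds .$$
Since $A(\tau)\le A(s)$, the $k$-th term of the resulting series is bounded by $|\rho^2+z|^kr^{2k}/(2k)!$. So $\varphi_z$ and $\varphi_z'$ are continuous in $(z,r)$, and they are real when $z$ is real.

## 3. The resolvent kernel

Fix a compact interval $I\subset(0,\infty)$, and let
$$Q=\{z=t-i\varepsilon:\ t\in I,\ 0\le\varepsilon\le1\}.$$
All square roots are principal.

**Lemma 1.** *For $z\in Q$, equation (1) has a solution $\Phi_z$ on $(0,\infty)$ such that $\Phi_z$ and $\Phi_z'$ are continuous in $(z,r)$ and, uniformly in $z$, we have $\Phi_z(r)\neq0$ for large $r$ and*
$$m_z(r):=\frac{\Phi_z'(r)}{\Phi_z(r)}\longrightarrow-\rho-i\sqrt z\qquad(r\to\infty).$$

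*Proof.* The characteristic roots of (1) at the point $r$ are
$$\alpha=-\tfrac p2-i\sqrt{z+\rho^2-p^2/4},\qquad\beta=-\tfrac p2+i\sqrt{z+\rho^2-p^2/4}.$$
For $r\ge r_0$ with $r_0$ large, the radicand stays in a compact subset of $\{\operatorname{Re}>0,\ \operatorname{Im}\le0\}$. Hence $\operatorname{Re}(\alpha-\beta)\le0$, and the matrix $P=\begin{pmatrix}1&1\\ \alpha&\beta\end{pmatrix}$ satisfies $\|P^{-1}P'\|\le C|p'|$.

The substitution $(v,v')^T=\exp\big(\int_{r_0}^r\alpha\big)\,Pw$ turns (1) into
$$w'=\operatorname{diag}(0,\beta-\alpha)\,w-P^{-1}P'w .$$
This holds for any bounded continuous solution of
$$w(r)=\binom10+\int_r^\infty\operatorname{diag}\Big(1,\ e^{\int_r^s(\alpha-\beta)}\Big)\,(P^{-1}P'w)(s)\,ds .$$
The diagonal matrix has norm at most $1$, so the integral is bounded by $C(p(r)-2\rho)\sup|w|$. After increasing $r_0$, the right side is therefore a contraction on the bounded continuous maps $Q\times[r_0,\infty)\to\mathbb C^2$. By the same bound, its fixed point tends to $(1,0)^T$ uniformly in $z$.

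The corresponding solution $v=\Phi_z$ is thus nonzero for large $r$, and
$$m_z=\frac{\alpha w_1+\beta w_2}{w_1+w_2}$$
has the stated limit. Extend $\Phi_z$ to $(0,\infty)$ by the linear equation (1). ∎

Equation (1) reads $(Av')'=-(\rho^2+z)Av$. So the Wronskian
$$W_z=A\,(\varphi_z'\Phi_z-\varphi_z\Phi_z')$$
does not depend on $r$, and it is continuous on $Q$.

**Lemma 2.** *For $f\in C_c^\infty(X)$, the function*
$$u_z(x)=\int_X\Phi_z(d(x,y))\,f(y)\,dy$$
*is bounded on compact sets, uniformly in $z\in Q$. It satisfies $(H-z)u_z=W_zf$ as distributions.*

*Proof.* Choose $\delta>0$ with $|\varphi_z-1|\le\frac12$ on $[0,\delta]$ for all $z\in Q$. Integrating $(\Phi_z/\varphi_z)'=-W_z/(A\varphi_z^2)$ gives, uniformly in $z$,
$$A(r)|\Phi_z(r)|\le CA(r)+C\int_r^\delta\frac{A(r)}{A(s)}\,ds\qquad(0<r\le\delta).$$
The right side is bounded, which proves the first claim in polar coordinates about $x$. It also tends to $0$ as $r\to0$, by dominated convergence. So $A\Phi_z\to0$, and then $-A\Phi_z'\to W_z$ by the definition of $W_z$.

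Now $(H-z)(\Phi_z\circ d_y)=0$ away from $y$. For $g\in C_c^\infty(X)$, Green's formula gives
$$\int_{d_y>r}(\Phi_z\circ d_y)\,(H-z)g=\int_{d_y=r}\big(\Phi_z(r)\,\partial_rg-\Phi_z'(r)\,g\big)\longrightarrow W_z\,g(y)\qquad(r\to0).$$
Multiply the limiting identity by $f(y)$ and integrate in $y$. ∎

**The flux.** Put $J_z(r)=-A\operatorname{Im}(\overline{\Phi_z}\Phi_z')$. For large $r$ this equals $-A|\Phi_z|^2\operatorname{Im}m_z$. By (1),
$$J_z'=-\varepsilon A|\Phi_z|^2. \tag{5}$$

If $\varepsilon>0$, then
$$\big(\log(A|\Phi_z|^2)\big)'=p+2\operatorname{Re}m_z\longrightarrow2\operatorname{Im}\sqrt z<0 .$$
So $A|\Phi_z|^2$ and $J_z$ decay exponentially, and (5) gives
$$\varepsilon\int_R^\infty A|\Phi_z|^2\,dr=J_z(R). \tag{6}$$

If $\varepsilon=0$, write $z=t=\lambda^2$ and $\varphi=\varphi_t$. By (5), $J_t$ is constant in $r$. It is positive because $\operatorname{Im}m_t\to-\lambda$. Also $W_t=A\Phi_t(\varphi'-m_t\varphi)\ne0$, because $(\varphi,\varphi')$ is a nonzero real vector and $m_t$ is not real for large $r$. For all large $r$ we therefore have
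$$\frac{J_t}{|W_t|^2}=\frac{-\operatorname{Im}m_t}{A\,|\varphi'-m_t\varphi|^2}.$$
Since $\lambda|\varphi|\le|\varphi'+(\rho+i\lambda)\varphi|$, replacing $m_t$ by its limit $-\rho-i\lambda$ changes the right side by a factor $1+o(1)$. So the limit (2) exists, and
$$\sigma(\lambda)=\frac{2\lambda J_t}{\pi|W_t|^2}. \tag{7}$$
As $I$ is arbitrary, $\sigma$ is positive and continuous on $(0,\infty)$.

## 4. Proof of (a)

Let $f\in C_c^\infty(X)$ be supported in $\{d_o\le L\}$. Put
$$N_z=\int_S|\tilde f(\sqrt z,\xi)|^2\,d\xi ,$$
which is continuous on $Q$.

**Step 1. The profile of $u_z$ at infinity is $\tilde f$.** For $y\in\operatorname{supp}f$, the number $d(y,\gamma_\xi(r))-r$ lies in $[-L,L]$ and tends to $B_\xi(y)$. By Lemma 1,
$$\frac{\Phi_z\big(d(y,\gamma_\xi(r))\big)}{\Phi_z(r)}=\exp\int_r^{d(y,\gamma_\xi(r))}m_z\ \longrightarrow\ e^{(-i\sqrt z-\rho)B_\xi(y)} .$$
For each $(y,\xi)$ the convergence is uniform in $z\in Q$. For large $r$ the ratios are bounded uniformly in $(y,\xi,z)$. Apply dominated convergence to the supremum over $z$ of the error, first in $y$ and then in $\xi$. This shows that $u_z(\gamma_\xi(r))/\Phi_z(r)\to\tilde f(\sqrt z,\xi)$ in $L^2(S)$, uniformly in $z$. Hence
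$$\int_S|u_z(\gamma_\xi(r))|^2\,d\xi=|\Phi_z(r)|^2\,\big(N_z+o(1)\big)\qquad(r\to\infty),$$
uniformly on $Q$.

**Step 2. The spectral measure on $(0,\infty)$.** Let $\varepsilon>0$ and let $R$ be large. Compute $\|u_z\|^2$ in polar coordinates about $o$, using Lemma 2 for $r\le R$, and Step 1 with (6) for $r\ge R$. We find that $u_z\in L^2$ and
$$\big|\,\varepsilon\|u_z\|^2-N_zJ_z(R)\,\big|\le C_R\,\varepsilon+\eta(R)\,J_z(R),$$
where $C_R$ and $\eta(R)$ do not depend on $z$, and $\eta(R)\to0$ as $R\to\infty$. Let $\varepsilon\downarrow0$ and then $R\to\infty$. Since $J_t$ does not depend on $R$,
$$\varepsilon\|u_{t-i\varepsilon}\|^2\longrightarrow N_tJ_t\qquad\text{uniformly for }t\in I .$$

As $u_z\in L^2$, Lemma 2 says that $u_z=W_z(H-z)^{-1}f$. Since $W$ is continuous on $Q$ and has no zero on $I$, the left side of (3) converges uniformly on $I$ to $N_tJ_t/(\pi|W_t|^2)$. As $I$ is arbitrary, $\nu_f$ has this density on $(0,\infty)$. Substituting $t=\lambda^2$ and using (7),
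$$\nu_f\big((0,\infty)\big)=\int_0^\infty\!\!\int_S|\tilde f(\lambda,\xi)|^2\,d\xi\,\sigma(\lambda)\,d\lambda . \tag{8}$$

**Step 3. There is no mass on $(-\infty,0]$.** Fix one Busemann function $B=B_\xi$. For $g\in C_c^\infty(X)$, integration by parts with $|\nabla B|=1$ and $\Delta B=2\rho$ gives
$$\|\nabla g+\rho g\nabla B\|^2=\|\nabla g\|^2+\rho^2\|g\|^2-\rho\int_X|g|^2\Delta B=\langle Hg,g\rangle . \tag{9}$$
By closure, (9) holds on the domain of $H$. So $H\ge0$.

If $g\in L^2$ and $Hg=0$, then (9) gives $\nabla(e^{\rho B}g)=0$, so $g=Ce^{-\rho B}$. But $B\le0$ on the ball of radius $r$ about $\gamma_\xi(r)$, for every $r$. So $|g|\ge|C|$ on a set of infinite volume, and $C=0$.

Thus $\nu_f((-\infty,0])=0$, and the left side of (8) equals $\|f\|^2$. Polarization and the density of $C_c^\infty(X)$ in $L^2(X)$ give (a). ∎

## 5. Proof of (b)

We first check convergence. For $\Lambda\ge1$, rescale a bump function in normal coordinates to get a smooth $g\ge0$ supported in $\{d_o\le1/\Lambda\}$, with $\int g=1$ and $\|g\|^2\le C\Lambda^n$. On its support $|B_\xi|\le1/\Lambda$, so $\operatorname{Re}\tilde g(\lambda,\xi)\ge e^{-\rho}\cos1$ for $0<\lambda\le\Lambda$. By (a),
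$$\int_0^\Lambda\sigma(\lambda)\,d\lambda\le C'\Lambda^n .$$
By (4), $(1+\lambda^2)^k\tilde f$ is the transform of $(1+H)^kf$. So $|\tilde f(\lambda,\xi)|\le C_k(1+\lambda^2)^{-k}$ for all real $\lambda$ and every $k$.

The integral in (b) therefore converges absolutely, locally uniformly in $x$, and defines a continuous function $F$. By Fubini's theorem and (a), for every $g\in C_c^\infty(X)$,
$$\int_XF\bar g=\int_0^\infty\!\!\int_S\tilde f\,\overline{\tilde g}\;d\xi\,\sigma\,d\lambda=\int_Xf\bar g .$$
Hence $F=f$. ∎

## 6. Proof of (c)

This section serves only to express $\sigma$ in its traditional form. We claim that
$$\int_1^\infty(p-2\rho)\,dr<\infty . \tag{10}$$
Since $\big(\log(Ae^{-2\rho r})\big)'=p-2\rho\ge0$, this is equivalent to the existence of $a\in(0,\infty)$. If $A\asymp e^{hr}$, then necessarily $h=2\rho$, and (10) follows.

If $K\le-1$, fix a unit-speed geodesic $\gamma$ and $s>0$. Let $U(r)$ and $V(r)$ be the Hessians of $d_{\gamma(0)}$ and $d_{\gamma(-s)}$ at $\gamma(r)$, restricted to $\gamma'(r)^\perp$. Their traces are $p(r)$ and $p(r+s)$. We have $U\ge V$ because $d_{\gamma(0)}-d_{\gamma(-s)}$ is minimal at $\gamma(r)$, and $V\ge\mathrm{Id}$ by Hessian comparison. Both solve the Riccati equation $Y'+Y^2+R(\cdot,\gamma')\gamma'=0$. Therefore
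$$\big(\operatorname{tr}(U-V)\big)'=-\operatorname{tr}\big((U-V)(U+V)\big)\le-2\operatorname{tr}(U-V).$$
So $p(r)-p(r+s)\le p(1)e^{2-2r}$ for $r\ge1$. Letting $s\to\infty$ proves (10).

Now fix $\lambda>0$, let $\varphi=\varphi_{\lambda^2}$, and put
$$\psi(r)=\frac{e^{(\rho-i\lambda)r}}{2i\lambda}\big(\varphi'+(\rho+i\lambda)\varphi\big).$$
Since $\varphi$ is real and solves (1),
$$e^{\rho r}\varphi=\psi e^{i\lambda r}+\bar\psi e^{-i\lambda r},\qquad\psi'=-\frac{e^{(\rho-i\lambda)r}}{2i\lambda}\,(p-2\rho)\,\varphi' .$$
By (2), $|\psi|^2\to1/(2\pi a\,\sigma(\lambda))$. In particular $e^{\rho r}\varphi$ and $e^{\rho r}\varphi'$ are bounded, so $\psi'$ is integrable at infinity by (10). Thus $\psi$ has a limit $c(\lambda)$, and both assertions about $c$ in (c) follow. The coefficient of $e^{i\lambda r}$ in such an expansion is unique, and it is how the $c$-function is defined in [B] and [BKP]. ∎

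**Example.** On real hyperbolic 3-space, $A=4\pi\sinh^2r$ and $\varphi=\sin(\lambda r)/(\lambda\sinh r)$. So $a=\pi$, $c(\lambda)=1/(i\lambda)$ and $\sigma(\lambda)=\lambda^2/(2\pi^2)$, which is the classical Plancherel density.
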